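\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sharp entrywise universality of GFOMs]{Sharp entrywise universality and strong approximation of general first order methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General first order methods (GFOMs) alternate between multiplication by a fixed random matrix and coordinatewise nonlinear maps. For $n\times n$ matrices with independent sub-Gaussian entries and an arbitrary variance profile, Han proved that the law of a few coordinates after $t$ iterations is universal up to an error $(\log n)^{ct^3}n^{-1/2}$, and follows a state evolution up to an error $(\log n)^{ct^5}n^{-1/c^t}$.

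Under the hypotheses of his universality theorem, we show that both errors are at most $C^t|S|n^{-1/2}$, where $S$ is the set of tested coordinates. Up to the value of $C$, this is optimal in $n$, $|S|$ and $t$ simultaneously. It covers order $\log n$ iterations, after which universality can fail.

We also couple the whole trajectory to its state evolution, whose rows are independent, so that all $n$ coordinates agree up to $C^t(\log n)^cn^{-1/2}$ with high probability. This needs two derivatives of the nonlinearities and no non-degeneracy condition. Examples show that a logarithmic factor is necessary here, and that entrywise universality is false for Lipschitz nonlinearities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
Given a symmetric matrix $A\in\R^{n\times n}$ and a vector $z^{(0)}\in\R^n$, a general first order method (GFOM) in the sense of \cite{CMW} computes
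\begin{equation}\label{gfom}
z^{(s)}=A\mathsf F_s(z^{(0)},\dots,z^{(s-1)})+\mathsf G_s(z^{(0)},\dots,z^{(s-1)}),\qquad s=1,\dots,t,
\end{equation}
where $\mathsf F_s$ and $\mathsf G_s$ act on each coordinate separately. Gradient descent and approximate message passing (AMP) are the standard examples.

Suppose that $A$ has independent centered sub-Gaussian entries of size $n^{-1/2}$, with arbitrary variances. Han \cite{Han} proved two results on the trajectory $z_S$ of a fixed set $S$ of coordinates. Its law depends only on the variances, up to an error $(\log n)^{ct^3}n^{-1/2}$. It is also described by a state evolution $\mathsf Y$ with independent rows, up to an error $(\log n)^{ct^5}n^{-1/c^t}$. These bounds allow $t\ll(\log n/\log\log n)^{1/3}$ and $t\ll\log\log n$ iterations, respectively. The optimal dependence on $t$ and on $|S|$ is left open in \cite{Han}.

We determine both, and then pass from a few coordinates to all of them.
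\begin{enumerate}
\item[(R1)] (\emph{Universality and state evolution}). By Theorems \ref{thm:univ} and \ref{thm:weak}, for every $S\subset[n]$ and every smooth test function $\Psi$,
\[
|\E\Psi(z_S)-\E\Psi(\mathsf Y_S)|\le C^t|S|\,n^{-1/2}.
\]
\item[(R2)] (\emph{Strong approximation}). By Theorem \ref{thm:strong}, there is one coupling under which, with probability at least $1-n^{-\log n}$,
\[
\max_{s\le t}\|z^{(s)}-\mathsf Y^{(s)}\|_\infty\le C^t(\log n)^c\,n^{-1/2}.
\]
\item[(R3)] (\emph{Optimality}). By Proposition \ref{prop:sharp}, the bound in (R1) is attained up to the value of $C$, and universality can fail after order $\log n$ iterations. In (R2), neither the logarithm nor the smoothness assumption can be dropped.
\end{enumerate}

\subsection{Applications}
The coupling in (R2) controls statistics that are sensitive to every coordinate, such as the largest one. Neither averaged results nor results for small sets $S$ do this. In Section \ref{sec:asym} we deduce that gradient descent in the linear model, with a possibly non-convex loss, is close in $\ell_\infty$ to a Gaussian vector with independent coordinates.

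\subsection{Proof techniques}
The proof in \cite{Han} uses the Lindeberg principle and recursive estimates for three derivatives of the iterates. We instead treat all times at once. With exponential weights in time, \eqref{gfom} and its state evolution both become contractions, and the factor $C^t$ is paid only when changing norms. This classical device is used for mean-field equations in \cite{CCM}. A leave-one-out expansion, of the kind in \cite{BHX,DGPZ}, is then closed by a Schur complement identity, as in random matrix theory. Expanding around the system with $S$ removed gives (R1).

For (R2) we transport the iterates to a Gaussian array along the heat flow. This method is due to Otto and Villani \cite{OV}; see \cite{LNP,Bonis} for its use in normal approximation and \cite{FK} for a version adapted to projections. Row $k$ moves at a speed given by its score conditional on noisy versions of all other rows. The main step is to bound this score for noise variances $\tau$ almost as small as $1/n$.

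The difficulty is that the $k$-th row of $A$ shifts the remaining coordinates by a vector of norm of order one, far more than $\sqrt\tau$. We show that, inside this shift, the row can be replaced by an independent copy, changing probabilities by a relative error of about $(n\tau)^{-1/2}$. The lemma behind this is related to strong data processing inequalities \cite{AG}. We measure errors by the notion of closeness used in differential privacy \cite{DR}.

\subsection{Further related literature}
For Gaussian matrices, state evolution is proved for $o(\log n/\log\log n)$ iterations in \cite{RV,CCPV}, and for polynomially many in specific models in \cite{LW}. Reeves \cite{Reeves} couples non-separable GFOMs driven by a GOE matrix to their state evolution. His error is dimension-free in Euclidean norm and exponential in $t$, and depends on the condition number of the state evolution covariance. Entrywise results for AMP with Gaussian variance profiles are in \cite{BHX}.

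For non-Gaussian matrices and fixed $t$, universality is proved in \cite{BLM,CL,DGPZ,GJKP,DK}, and with a rate for rank-one sensing in \cite{NLS}. Arnese and Hu \cite{AH} obtain the Wasserstein rate $\sqrt{|S|/n}$ on a fixed time interval for Langevin dynamics with non-symmetric i.i.d.\ disorder. In our setting the dynamics has no noise, the matrix is symmetric, and the covariances may be singular.

\subsection{Organization}
Sections \ref{sec:sym} and \ref{sec:asym} state the results. Section \ref{sec:key} formulates two key estimates. We derive (R2) and (R1) from them in Sections \ref{sec:strong} and \ref{sec:weak}, and prove them in Section \ref{sec:keyproof}. Section \ref{sec:rest} contains the remaining proofs.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $x^{\otimes2}=xx^\top$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$. From now on $C$ denotes universal constants, and $c$ denotes constants depending only on the exponent $\mathfrak p$ below. Both may change from line to line.

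\section{General first order methods: symmetric case}\label{sec:sym}

\subsection{Formal setup}
The $k$-th coordinates of $\mathsf F_s,\mathsf G_s$ are functions $\mathsf F_{s,k},\mathsf G_{s,k}$ of $(z_k^{(0)},\dots,z_k^{(s-1)})$. The vector $z^{(0)}$ is deterministic; an initialization independent of $A$ is handled by conditioning. Fix $K,\Lambda,\Lambda_*\ge2$ and $\mathfrak p\in\mathbb N$. We use the following conditions, with $r\in\{2,3\}$.
\begin{enumerate}
\item[(A1)] $A$ is symmetric, and $(A_{ij})_{i\le j}$ are independent and centered with $\|A_{ij}\|_{\psi_2}\le K/\sqrt n$. We put $v_{ij}=\E A_{ij}^2$.
\item[(A2)$_r$] Each $\mathsf E\in\{\mathsf F_{s,k},\mathsf G_{s,k}\}$ is $\Lambda$-Lipschitz and of class $C^r$, with $|\partial^a\mathsf E(x)|\le\Lambda_*(1+\|x\|)^{\mathfrak p}$ for $0\le|a|\le r$.
\end{enumerate}
The hypotheses of \cite[Theorem 2.1]{Han} are (A1) and (A2)$_3$ with $\Lambda_*=\Lambda$. Our bounds involve
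\[
M=(K\Lambda)^t\Lambda_*(1+\|z^{(0)}\|_\infty).
\]
They exceed one when $t>\log n$, so we assume $1\le t\le\log n$ throughout. Write $z_S=(z_k^{(s)})_{k\in S,s\in[t]}$. A function $\Psi\in C^3((\R^t)^S)$ is \emph{admissible} if
\[
|\partial^a\Psi(x)|\le\frac1{|S|}\sum_{k\in S}(1+\|x_k\|)^{\mathfrak p}\qquad\text{for }0\le|a|\le3.
\]

\subsection{Universality}

\begin{theorem}\label{thm:univ}
Let $A$ and $\tilde A$ satisfy (A1) with the same variances.
\begin{enumerate}
\item[(i)] Under (A2)$_3$, for all nonempty $S\subset[n]$ and all admissible $\Psi$,
\[
|\E\Psi(z_S(A))-\E\Psi(z_S(\tilde A))|\le M^c|S|\,n^{-1/2}.
\]
\item[(ii)] Under (A2)$_2$, the matrices can be coupled so that, with probability at least $1-2n^{-\log n}$,
\[
\max_{s\le t}\|z^{(s)}(A)-z^{(s)}(\tilde A)\|_\infty\le(M\log n)^cn^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The test functions of \cite[Theorem 2.1]{Han} with constant $\Lambda_\Psi$ become admissible after division by $t|S|\Lambda_\Psi$. In that normalization, part (i) replaces
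\[
\frac{\Lambda_\Psi|S|^3\big(K\Lambda\log n\,(1+\|z^{(0)}\|_\infty)\big)^{ct^3}}{\sqrt n}
\quad\text{by}\quad
\frac{\Lambda_\Psi|S|^2(K\Lambda)^{ct}(1+\|z^{(0)}\|_\infty)^c}{\sqrt n}.
\]

Since $\Lambda_*$ enters with a fixed power, smoothing gives a polynomial rate in the averaged sense for Lipschitz nonlinearities. The rate in \cite[Theorem 2.2]{Han} is $n^{-1/(Ct^3)}$.

\begin{corollary}\label{cor:lip}
Let $A,\tilde A$ be as above. Suppose only that all $\mathsf F_{s,k},\mathsf G_{s,k}$ are $\Lambda$-Lipschitz and bounded by $\Lambda$ at the origin, and define $M$ with $\Lambda_*=\Lambda$. Then for some coupling, $n^{-1/2}\,\E\max_{s\le t}\|z^{(s)}(A)-z^{(s)}(\tilde A)\|\le M^Cn^{-1/C}$.
\end{corollary}

\subsection{State evolution}
The following is \cite[Definition 2.3]{Han} in different notation.

\begin{definition}\label{def:se}
Let $\mathsf Y^{(0)}=z^{(0)}$. Recursively in $s$, put $\mathsf f_k^{(s)}=\mathsf F_{s,k}(\mathsf Y_k^{(0)},\dots,\mathsf Y_k^{(s-1)})$ and
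\[
\mathsf Y_k^{(s)}=\mathfrak Z_k^{(s)}+\sum_{r=1}^{s-1}\bigg(\sum_jv_{kj}\,\E\frac{\partial\mathsf f_j^{(s)}}{\partial\mathfrak Z_j^{(r)}}\bigg)\mathsf f_k^{(r)}+\mathsf G_{s,k}(\mathsf Y_k^{(0)},\dots,\mathsf Y_k^{(s-1)}).
\]
Here $\mathfrak Z_1,\dots,\mathfrak Z_n$ are independent centered Gaussian sequences with $\E\mathfrak Z_k^{(s)}\mathfrak Z_k^{(r)}=\sum_jv_{kj}\E\mathsf f_j^{(s)}\mathsf f_j^{(r)}$.
\end{definition}

\begin{theorem}\label{thm:weak}
Under (A1) and (A2)$_3$, for all nonempty $S\subset[n]$ and all admissible $\Psi$,
\[
|\E\Psi(z_S)-\E\Psi(\mathsf Y_S)|\le M^c|S|\,n^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:strong}
Under (A1) and (A2)$_2$, there is a coupling of $A$ and $\mathsf Y$ such that, with $p=\log^2n$,
\[
\Big\|\max_{s\le t}\|z^{(s)}-\mathsf Y^{(s)}\|_\infty\Big\|_{L^p}\le(M\log n)^cn^{-1/2}.
\]
\end{theorem}

By Markov's inequality, the same bound multiplied by $e$ holds with probability at least $1-n^{-\log n}$. The law of $\mathsf Y$ depends on $A$ only through the variances. Hence Theorem \ref{thm:univ} follows from these two theorems, by the triangle inequality and by gluing two couplings along $\mathsf Y$.

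\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
For large $n$ there are examples with the following properties. In each, $z^{(0)}=0$, $K$ is universal, and $A,\tilde A$ satisfy (A1) with the same variances.
\begin{enumerate}
\item[(a)] Let $\Lambda\ge C$, $t\ge2$ and $\Lambda^{t-2}|S|\le\sqrt n$. There is a GFOM satisfying (A2)$_3$ with $\Lambda_*=\Lambda$ and $\mathfrak p=1$ such that, for $\Psi(z_S)=\sin(\sum_{k\in S}z_k^{(t)})$,
\[
\E\Psi(z_S(A))-\E\Psi(z_S(\tilde A))\ge C^{-1}\Lambda^{t-2}|S|\,n^{-1/2}.
\]
\item[(b)] Let $n=4^q$. There is a GFOM satisfying (A2)$_3$ with universal constants, and with $\|z^{(s)}\|_\infty\le1$ for $s\ge2$, such that $\E z_k^{(t)}(A)-\E z_k^{(t)}(\tilde A)\ge0.99$ for all $k$ and all $t\ge q+2$.
\item[(c)] Let $\beta\in[0,1)$. There is a GFOM with Lipschitz nonlinearities not depending on $n$, of class $C^{1,\beta}$ if $\beta>0$, such that $\E\sin z_1^{(2)}(A)-\E\sin z_1^{(2)}(\tilde A)\ge C^{-1}n^{-\beta/2}$.
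\item[(d)] For $z^{(1)}=A\mathbf 1$ and a suitable $A$, every coupling has $\E|z_1^{(1)}-\mathsf Y_1^{(1)}|\ge C^{-1}\sqrt{\log n/n}$.
\end{enumerate}
\end{proposition}

We do not identify the best base of the exponential in $t$, or the best power of $\log n$ in Theorem \ref{thm:strong}. The rate in Corollary \ref{cor:lip} is not claimed to be optimal.

\section{The asymmetric case and an application to gradient descent}\label{sec:asym}

An asymmetric GFOM \cite[Section 3]{Han} produces $u^{(s)}\in\R^N$ and $v^{(s)}\in\R^n$ by multiplying alternately by $A\in\R^{N\times n}$ and by $A^\top$. We use the standard symmetrization
\[
z^{(0)}=(u^{(0)},v^{(0)}),\qquad z^{(2s-1)}=(u^{(s)},0),\qquad z^{(2s)}=(0,v^{(s)}).
\]
It gives an iteration \eqref{gfom} with matrix $\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$. As (A1) allows zero variances, the theorems above apply with $(N+n,2t)$ in place of $(n,t)$.

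For example, let $y=A\mu_0+\xi$ with $\mu_0$ and $\xi$ fixed, and consider
\[
\mu^{(s)}=(1-\eta\lambda)\mu^{(s-1)}+\eta A^\top\mathsf L'(y-A\mu^{(s-1)}),\qquad\mu^{(0)}=0.
\]
A normal approximation for one coordinate of $\mu^{(t)}$ is given in \cite[Theorem 5.2]{Han}. We obtain one for the whole vector.

\begin{corollary}
Let $N\le Kn$ and $2t\le\log n$, and let $A$ have independent centered entries with $\|A_{ij}\|_{\psi_2}\le K/\sqrt n$. Suppose that $\mathsf L\in C^3(\R)$, that $|\eta|,|\lambda|,\|\mathsf L''\|_\infty,\|\mathsf L'''\|_\infty\le K$, and that $\|\mu_0\|_\infty,\|\mathsf L'(\xi)\|_\infty\le K\log n$. Then $\mu^{(t)}$ can be coupled to a Gaussian vector $g$ with independent coordinates so that
\[
\Prob\big(\|\mu^{(t)}-g\|_\infty>\eps_n\big)\le n^{-\log n},\qquad\eps_n=K^{Ct}(\log n)^Cn^{-1/2}.
\]
If $\sigma^2=\min_j\mathrm{Var}(g_j)>0$, the probabilities that $\mu^{(t)}$ and $g$ assign to any product of intervals differ by at most $C\eps_n\sqrt{\log n}/\sigma+n^{-\log n}$.
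\end{corollary}

\begin{proof}
Take $v^{(s)}=\mu^{(s)}-\mu_0$ and $u^{(s)}=Av^{(s-1)}$. On the last $n$ coordinates all nonlinearities are affine, so these rows of $\mathsf Y$ are Gaussian. Now apply Theorem \ref{thm:strong}. For the last claim use Nazarov's inequality \cite[Lemma A.1]{CCK}: moving all faces of a rectangle by $\eps$ changes its probability under $g$ by at most $C\eps\sqrt{\log n}/\sigma$.
\end{proof}

\section{A fixed point formulation and two key estimates}\label{sec:key}

We assume (A1) and (A2)$_2$, and also $n\ge n_0(\mathfrak p)$. For smaller $n$, $t$ is bounded and the relevant moments of $z$ and $\mathsf Y$ are at most $M^c$, so the theorems hold after enlarging $c$. The cited facts (F1)--(F6) are stated in the Appendix.

For a random vector or matrix $X$ we write $X=\cO(\alpha)$ if
\[
\|X\|_{L^p}\le(Mp)^c\alpha\qquad\text{for all }2\le p\le\sqrt n/c,
\]
uniformly in all indices. Since $M\ge4^t$, this absorbs constants and powers of $t$. By the H\"older and Minkowski inequalities, such bounds can be added and multiplied, and $X_j=\cO(\alpha_j)$ for all $j$ implies $(X_j)_j=\cO((\sum_j\alpha_j^2)^{1/2})$. A function on $\R^t$ is \emph{tempered} if its norm at $x$ is at most $M^c(1+\|x\|)^c$.

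An \emph{array} is a family $X=(X_j)$ of rows $X_j\in\R^t$. The matrix $A$ acts by $(AX)_k=\sum_jA_{kj}X_j$, and a family of $t\times t$ matrices acts row by row. Linear maps $J$ on arrays are written in $t\times t$ blocks $J_{ij}$. For a vector $a=(a_j)$ we put $a\cdot X=\sum_ja_jX_j$, $a\otimes x=(a_jx)_j$ and $a^\top Ja=\sum_{i,j}a_ia_jJ_{ij}$.

\subsection{Rescaling}
Divide $A$ by $C_0K$ and multiply each $\mathsf F_s$ by $C_0K$. This changes neither $z$ nor $\mathsf Y$. For a large universal $C_0$ we then have, by \cite[Section 4.4]{Ver},
\begin{equation}\label{norm}
\E e^{uA_{ij}}\le e^{u^2/(2n)}\ \ (u\in\R),\qquad v_{ij}\le1/n,\qquad\E\|A\|_\op^n\le1.
\end{equation}
Let $a$ be part of a row of $A$, and let $X,J$ be independent of $a$. The sub-Gaussian and Hanson--Wright inequalities give
\begin{equation}\label{forms}
\begin{aligned}
X=\cO(\alpha)&\ \Longrightarrow\ a\cdot X=\cO(\alpha n^{-1/2}),\\
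\|J\|_\op=\cO(1)&\ \Longrightarrow\ a^\top Ja-\textstyle\sum_j(\E a_j^2)J_{jj}=\cO(n^{-1/2}).
\end{aligned}
\end{equation}

Put $\lambda=(200C_0K\Lambda)^{-1}$ and $Z_k=(\lambda^sz_k^{(s)})_{s\in[t]}$, and define $Y_k$ from $\mathsf Y$ in the same way. As $\lambda^{-t}\le M^C$, it suffices to compare $Z$ with $Y$. The iteration becomes
\[
Z=AF(Z)+G(Z),\qquad F(Z)=(F_k(Z_k))_k,\quad G(Z)=(G_k(Z_k))_k.
\]
The $s$-th component of $F_k(x)$ is $\lambda^s\mathsf F_{s,k}(z_k^{(0)},\lambda^{-1}x_1,\dots,\lambda^{1-s}x_{s-1})$, and similarly for $G_k$. These maps have Lipschitz constant at most
\[
C_0K\Lambda\Big(\sum_{q\ge1}\lambda^{2q}\Big)^{1/2}\le\kappa:=1/100.
\]
Under (A2)$_r$, their derivatives of orders $0,\dots,r$ are tempered.

Starting from any array $X$, $t$ applications of $X\mapsto AF(X)+G(X)$ produce $Z$. Therefore
\begin{equation}\label{stab}
\|Z-X\|\le\Gamma\,\|AF(X)+G(X)-X\|,\qquad\Gamma=\sum_{q=0}^{t-1}\kappa^q(1+\|A\|_\op)^q.
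\end{equation}
By \eqref{norm}, $\Gamma=\cO(1)$. Also $\Gamma\le2$ on the event $\{\|A\|_\op\le2\}$, which fails with probability at most $2^{-n}$. We write
\[
f=F(Z),\qquad R=\big(I-A\,DF(Z)-DG(Z)\big)^{-1},\qquad J=DF(Z)R.
\]
The Neumann series of $R$ stops after $t$ terms, so $\|R\|_\op\le\Gamma$ and $\|J\|_\op\le\kappa\Gamma$.

\subsection{Stability of the state evolution}
For a $t\times t$ matrix $B$ with $\|B\|_\op\le1$, let $\Theta_k^B(w)$ be the unique solution $y$ of $y=w+BF_k(y)+G_k(y)$, and let $\phi_k^B=F_k\circ\Theta_k^B$. By contraction,
\begin{equation}\label{theta}
\|\Theta_k^{B'}(w')-\Theta_k^B(w)\|\le2\|w'-w\|+2\|(B'-B)\phi_k^B(w)\|.
\end{equation}
We have $D\phi_k^B(w)=\cD_k(B,\Theta_k^B(w))$, where $\cD_k(B,y)=DF_k(y)(I-B\,DF_k(y)-DG_k(y))^{-1}$ satisfies
\begin{equation}\label{D}
\|\cD_k(B,y)\|_\op\le2\kappa,\qquad\|\cD_k(B',y)-\cD_k(B,y)\|_\op\le4\kappa^2\|B'-B\|_\op.
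\end{equation}
The derivative of $\cD_k$ in $y$ is tempered. Under (A2)$_r$, implicit differentiation shows the same for the derivatives of $\Theta_k^B$ and $\phi_k^B$ up to order $r$.

Let $\zeta\sim\mathcal N(0,I_t)$. For families $\Sigma=(\Sigma_j)$ and $B=(B_j)$, define
\[
\mathcal S_k(\Sigma,B)=\sum_jv_{kj}\E\,\phi_j^{B_j}(\Sigma_j^{1/2}\zeta)^{\otimes2},\qquad
\mathcal B_k(\Sigma,B)=\sum_jv_{kj}\E\,D\phi_j^{B_j}(\Sigma_j^{1/2}\zeta).
\]
Iterate this map from $(0,0)$. Each step settles one more time index, so a fixed point $(\Sigma,B)$ is reached after $t$ steps. This fixed point is the rescaled Definition \ref{def:se}:
\[
Y_k=\Theta_k^{B_k}(\Sigma_k^{1/2}\zeta_k),\qquad\zeta_1,\dots,\zeta_n\text{ i.i.d. }\mathcal N(0,I_t).
\]
Throughout the iteration $\|B_k\|_\op\le2\kappa$, and one step takes $x=\max_k\|\Sigma_k^{1/2}\|$ to at most $M^c+2\kappa x$. Hence $\tr\Sigma_k\le M^c$ and $Y_k=\cO(1)$.

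\begin{proposition}\label{prop:stab}
Suppose that for all $k$ we have $\Sigma_k'\succeq0$, $\tr\Sigma_k'\le M^c$, $\|B_k'\|_\op\le1$ and $\|B_k'-\mathcal B_k(\Sigma',B')\|\le\eps$.
\begin{enumerate}
\item[(a)] If $\max_k\|(\Sigma_k')^{1/2}-\mathcal S_k(\Sigma',B')^{1/2}\|\le\eps$, then $\|(\Sigma_k')^{1/2}-\Sigma_k^{1/2}\|+\|B_k'-B_k\|\le M^c\eps$ for all $k$.
\item[(b)] If (A2)$_3$ holds and $\max_k\|\Sigma_k'-\mathcal S_k(\Sigma',B')\|\le\eps$, then $\|\Sigma_k'-\Sigma_k\|+\|B_k'-B_k\|\le M^c\eps$ for all $k$.
\end{enumerate}
\end{proposition}

\subsection{Leave-one-out representation}
For $P\subset[n]$, let $A^P$ be $A$ with the rows and columns in $P$ set to zero. It satisfies \eqref{norm}, so every estimate for $A$ also holds for $A^P$. We write $Z^P,f^P,R^P,J^P$ for the objects computed from $A^P$, restricted to indices outside $P$. A superscript $k$ stands for $\{k\}$, and a subscript $-k$ omits row $k$. Put
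\[
\hat\Sigma_k^P=\sum_{j\notin P}v_{kj}(f_j^P)^{\otimes2},\qquad\hat\Sigma_k=\hat\Sigma_k^\emptyset,\qquad\bar\Sigma_k=\E\hat\Sigma_k.
\]
By \eqref{D} and contraction, there is a unique deterministic family with $\|\bar B_k\|_\op\le1$ and
\begin{equation}\label{Bbar}
\bar B_k=\sum_jv_{kj}\E\,\cD_j(\bar B_j,Z_j).
\end{equation}
Write $\bar\Theta_k=\Theta_k^{\bar B_k}$, $\bar\phi_k=\phi_k^{\bar B_k}$ and $W_k=(Af)_k-\bar B_kf_k$. Then $Z_k=\bar\Theta_k(W_k)$ and $f_k=\bar\phi_k(W_k)$, so
\begin{equation}\label{exact}
\bar\Sigma_k=\sum_jv_{kj}\E\,\bar\phi_j(W_j)^{\otimes2},\qquad\bar B_k=\sum_jv_{kj}\E\,D\bar\phi_j(W_j).
\end{equation}

\begin{proposition}\label{prop:loo}
Fix $k$ and let $a=(A_{kj})_{j\ne k}$.
\begin{enumerate}
\item[(i)] $Z_k$, $f_k$ and $W_k$ are $\cO(1)$, and $Z_j-Z_j^k=\cO(n^{-1/2})$ for $j\ne k$.
\item[(ii)] $W_k=a\cdot f^k+\cO(n^{-1/2})$.
\item[(iii)] $\|W_{-k}-W^\circ-L(a\otimes f_k)\|=\cO(n^{-1/2})$. Here the array $W^\circ$ and the linear map $L$ depend only on $A^k$, and $\|L\|_\op\le2$ when $\|A^k\|_\op\le2$.
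\item[(iv)] Both $\hat\Sigma_k^{1/2}$ and $(\hat\Sigma_k^k)^{1/2}$ equal $\bar\Sigma_k^{1/2}+\cO(n^{-1/2})$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{thm:strong} via conditional scores}\label{sec:strong}

Put $p=\log^2n$, $\ell=\log^4n$ and $\tau_0=(M\log n)^{c_1}/n$, where $c_1=c_1(\mathfrak p)$ is large. If $\tau_0>1$, the theorem follows from $Z_k,Y_k=\cO(1)$. We therefore assume $\tau_0\le1$, and in particular $M\le n$.

\subsection{Transport along the heat flow}
Let $\xi$ be an independent standard Gaussian array, and let $q_\tau$ be the density of $X_\tau=W+\sqrt\tau\xi$. Define
\[
\rho_{\tau,k}(x)=\nabla_k\log q_\tau(x)+(\bar\Sigma_k+\tau I)^{-1}x_k,\qquad r(\tau)=\max_k\|\rho_{\tau,k}(X_\tau)\|_{L^p}.
\]

\begin{lemma}\label{lem:flow}
There are i.i.d.\ $\mathcal N(0,I_t)$ vectors $\zeta_k$, measurable with respect to $X_{\tau_0}$, such that
\[
\max_k\|W_k-\bar\Sigma_k^{1/2}\zeta_k\|_{L^p}\le C\sqrt{pt\tau_0}+\int_{\tau_0}^1r(\tau)\,d\tau+M^cr(1).
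\]
\end{lemma}

\begin{proof}
We have $\nabla\log q_\tau(X_\tau)=-\tau^{-1/2}\E[\xi\mid X_\tau]$, and hence
\[
(\bar\Sigma_k+\tau I)\rho_{\tau,k}(X_\tau)=\E[W_k\mid X_\tau]+\bar\Sigma_k\nabla_k\log q_\tau(X_\tau).
\]
For $\tau\ge1$, realize $X_\tau$ by adding independent noise to $X_1$. Each term on the right is then the conditional expectation, given $X_\tau$, of its value at $\tau=1$. Thus $r(\tau)\le M^cr(1)/\tau$ for $\tau\ge1$.

The heat equation is the continuity equation with velocity $-\frac12\nabla\log q_\tau$. By (F5), the solution of $\dot x_\tau=-\frac12\nabla\log q_\tau(x_\tau)$ with $x_{\tau_0}=X_{\tau_0}$ exists almost surely and has density $q_\tau$. It satisfies
\[
\frac d{d\tau}\big[(\bar\Sigma_k+\tau I)^{-1/2}x_{\tau,k}\big]=-\tfrac12(\bar\Sigma_k+\tau I)^{-1/2}\rho_{\tau,k}(x_\tau).
\]
The $L^p$ norm of the right side is integrable over $[\tau_0,\infty)$. So the bracket converges to some $\zeta_k$. The array $(\zeta_k)$ is standard Gaussian, since it is the limit in law of $\tau^{-1/2}X_\tau$.

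Integrate the identity and multiply by $(\bar\Sigma_k+\tau_0I)^{1/2}$. The matrix $(\bar\Sigma_k+\tau_0I)^{1/2}(\bar\Sigma_k+\tau I)^{-1/2}$ has operator norm at most $\min(1,M^c\tau^{-1/2})$. This bounds $X_{\tau_0,k}-(\bar\Sigma_k+\tau_0I)^{1/2}\zeta_k$ by the last two terms of the claim. Removing $\tau_0$ costs at most $\sqrt{\tau_0}(\|\xi_k\|+\|\zeta_k\|)$.
\end{proof}

\subsection{Replacing a row by an independent copy}
Two laws $\mu,\nu$ are \emph{$(\eps,\delta)$-close} if $\int\psi\,d\mu\le e^\eps\int\psi\,d\nu+\delta$ for all measurable $0\le\psi\le1$, and the same holds with $\mu$ and $\nu$ exchanged. It suffices that the log-likelihood ratio lie in $[-\eps,\eps]$ with probability at least $1-\delta$ under each law.

Closeness is preserved by mixtures and by Markov kernels. It is also transitive: the values of $\eps$ add, and when they are at most one, those of $\delta$ add up to a factor $e$. Finally, $\mathcal N(u,\tau I)$ and $\mathcal N(u',\tau I)$ are $(C\sqrt{\ell/\tau}\,\|u-u'\|,2e^{-\ell})$-close when $\|u-u'\|\le\sqrt\tau$. We call this a \emph{Gaussian shift}.

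\begin{lemma}\label{lem:channel}
Let $a$ have at most $n$ independent centered coordinates in $[-1,1]$. Let $\pi_x$ be the law of $y=a\otimes x+\xi$, with $\xi$ an independent standard Gaussian array. Suppose $\|x\|,\|x'\|\le\theta\le1/4$.
\begin{enumerate}
\item[(a)] If $\Prob(a\in E)\ge e^{-2\ell}$, the law of $y$ given $a\in E$ is $(C\ell\theta,2e^{-\ell})$-close to $\pi_x$.
\item[(b)] If $\eps=Ct\theta\|x-x'\|\sqrt{n\ell}\le1$, then $\pi_x$ and $\pi_{x'}$ are $(\eps,2e^{-\ell})$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\Prob(a\in E)<1$. Let $h(y)=\Prob(a\in E\mid y)\in(0,1)$. Then
\[
\nabla\log h(y)=\big(\E[a\mid y,a\in E]-\E[a\mid y]\big)\otimes x.
\]
Given $y$, the coordinates of $a$ are still independent. By Hoeffding's lemma and Jensen's inequality, conditioning further on an event of probability $h$ moves their mean vector by at most $\sqrt{2\log(1/h)}$. Hence $\varphi=\sqrt{\log(1/h)}$ is $(\theta/\sqrt2)$-Lipschitz.

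The Hessian of $-\log\pi_x$ is block diagonal, with blocks $I-\mathrm{Var}(a_j\mid y_j)xx^\top\succeq I/2$. Write $\varphi=\mu+\eta$, where $\mu$ is the mean of $\varphi$ under $\pi_x$. By (F6), $\E e^{u\eta}\le e^{u^2\theta^2/2}$. Since $\Prob(a\in E)=\E e^{-\varphi^2}$, it follows that
\[
-\mu^2-\theta^2\le\log\Prob(a\in E)\le-\mu^2+2\mu^2\theta^2.
\]
Thus $\mu^2\le3\ell$, and the log-likelihood ratio is $\log(h/\Prob(a\in E))=-2\mu\eta-\eta^2+O(\ell\theta^2)$. Its absolute value is at most $C\ell\theta$ unless $|\eta|>3\theta\sqrt\ell$. That event has probability at most $2e^{-4\ell}$ under $\pi_x$, and so at most $2e^{-2\ell}$ under the conditional law.

(b) The gradient in $x$ of the log-density of $y_j$ is $\E[a_j\mid y_j]y_j-\E[a_j^2\mid y_j]x$. The posterior of $a_j$ is its centered prior tilted by $e^U$, with $|U|\le\theta\|y_j\|+\theta^2/2$. Interpolating the tilt gives $|\E[a_j\mid y_j]|\le\sup|U|$. So the log-likelihood ratio $\lambda_j$ of row $j$ satisfies
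\[
|\lambda_j|\le\theta\|x-x'\|(1+\|y_j\|)^2.
\]
Under $\pi_x$ the $\lambda_j$ are independent, with sub-exponential norm at most $\gamma=Ct\theta\|x-x'\|$. The identity $\E e^{\lambda_j}=1$ gives $|\E\lambda_j|\le C\gamma^2$. By Bernstein's inequality, $|\sum_j\lambda_j|\le C(n\gamma^2+\gamma\sqrt{n\ell})$ with probability at least $1-2e^{-\ell}$. The same holds under $\pi_{x'}$ by symmetry.
\end{proof}

\subsection{The score bound}

\begin{proposition}\label{prop:score}
For $\tau\in[\tau_0,1]$ we have $r(\tau)\le(M\log n)^c/(\tau\sqrt n)$.
\end{proposition}

\begin{proof}
Fix $k$. The letter $b$ denotes quantities $(M\log n)^c$, with $c$ independent of $c_1$. Taking $c_1$ large makes each $b/\sqrt{n\tau}$ below as small as needed. We write $\simeq$ for $(b/\sqrt{n\tau},n^ce^{-\ell})$-closeness. Events of probability at most $n^ce^{-\ell}$ are called \emph{negligible}, and may be discarded when proving $\simeq$. By Markov's inequality, $X=\cO(\alpha)$ implies $\|X\|\le b\alpha$ outside a negligible event.

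Let $a_j$, $j\ne k$, be the centered version of $A_{kj}\mathbf 1(|A_{kj}|\le2\sqrt{\ell/n})$. Then $|a_j|\le4\sqrt{\ell/n}$ and $\|a_j-A_{kj}\|_{L^2}\le n^{-2}$. Outside a negligible event, $\max_j|a_j-A_{kj}|\le n^{-2}$. Let $w$ be $a\cdot f^k$ rounded to $n^{-1}\mathbb Z^t$. By Proposition \ref{prop:loo}, outside a negligible event,
\begin{equation}\label{rep}
\|W_k-w\|+\|W_{-k}-W^\circ-L(a\otimes\bar\phi_k(w))\|\le bn^{-1/2}.
\end{equation}
By the same proposition and (F1), outside a negligible event determined by $A^k$,
\begin{equation}\label{good}
\|L\|_\op\le2,\qquad\max_j\|f_j^k\|\le b,\qquad\|\mathrm{Cov}(a\cdot f^k\mid A^k)^{1/2}-\bar\Sigma_k^{1/2}\|\le bn^{-1/2}.
\end{equation}

Write $\xi_k=(\xi'+\xi'')/\sqrt2$ with independent standard Gaussian $\xi',\xi''$. Let $g\sim\mathcal N(0,\bar\Sigma_k)$ and a copy $a'$ of $a$ be independent of each other, of $A^k$ and of the noise. Define
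\[
X_k^*=g+\sqrt\tau\xi_k,\qquad X_{-k}^*=W^\circ+L\big(a'\otimes\bar\phi_k(X_k^*)\big)+\sqrt\tau\xi_{-k}.
\]
The first three steps show that
\begin{equation}\label{ideal}
(\xi'',X_\tau)\simeq(\xi'',X^*).
\end{equation}

\noindent(\textbf{Step 1}). Given $A$ and $\xi''$, a Gaussian shift in $(\xi',\xi_{-k})$ and \eqref{rep} allow us to replace $X_\tau$ by
\[
\big(w+\sqrt\tau\xi_k,\ W^\circ+L(a\otimes\bar\phi_k(w))+\sqrt\tau\xi_{-k}\big).
\]
Now fix a value of $A^k$ satisfying \eqref{good}. Since $\|L\|_\op\le2$, the second component can be generated as $W^\circ+Ly$ plus independent $\mathcal N(0,\tau(I-LL^\top/4))$ noise, where
\[
y=a\otimes\bar\phi_k(w)+\tfrac12\sqrt\tau\,\xi_{-k}.
\]
The same kernel generates $X_{-k}^*$ from $a'\otimes\bar\phi_k(X_k^*)+\frac12\sqrt\tau\xi_{-k}$. So it suffices to work with $y$.

\noindent(\textbf{Step 2}). The vector $w$ takes at most $n^{ct}\le e^\ell$ values. Those of probability below $e^{-2\ell}$ therefore form a negligible event. By Hoeffding's inequality, so do those with $\|\bar\phi_k(w)\|>b$.

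For each remaining value of $w$, apply Lemma \ref{lem:channel}(a) to the event that $w$ takes this value. After rescaling $a$ and $y$, the lemma applies with $\theta=8b\sqrt{\ell/(n\tau)}$. It allows us to replace $y$ by $a'\otimes\bar\phi_k(w)+\frac12\sqrt\tau\xi_{-k}$, where $a'$ is independent of $w$.

\noindent(\textbf{Step 3}). By (F4) and \eqref{good}, we can couple $w$ with $g$, independently of $a'$ and the noise, so that $\|w-g\|\le bn^{-1/2}$ outside a negligible event. A Gaussian shift in $\xi'$ replaces $w+\sqrt\tau\xi_k$ by $X_k^*$.

Outside a negligible event, $\|\bar\phi_k(w)-\bar\phi_k(X_k^*)\|\le b\sqrt\tau$. After the rescaling in Step 2, this distance is at most $8b\sqrt{\ell/n}$. Given $(w,g,\xi',\xi'')$, Lemma \ref{lem:channel}(b) therefore replaces $\bar\phi_k(w)$ by $\bar\phi_k(X_k^*)$ in $y$. Averaging over $A^k$ proves \eqref{ideal}.

\noindent(\textbf{Step 4}). We have
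\[
\E\big[\xi''-\sqrt{\tau/2}\,(\bar\Sigma_k+\tau I)^{-1}X_{\tau,k}\,\big|\,X_\tau\big]=-\sqrt{\tau/2}\,\rho_{\tau,k}(X_\tau).
\]
Let $N$ be one coordinate of the vector inside this expectation, and define $N^*$ from $X^*$ in the same way. Given $X_k^*$, the array $X_{-k}^*$ is independent of $\xi''$. Hence $\E[N^*\mid X^*]=0$. Also, $N^*$ is centered Gaussian with variance at most one. By \eqref{ideal}, the event $\{|N|>\ell\}$ is negligible, and $\|N\|_{L^{2p}}\le n^c$ since $W_k=\cO(1)$.

For a Borel set $E$, apply \eqref{ideal} to the functions $\ell^{-1}\min(N_\pm,\ell)\mathbf 1_E$. With $\eps=b/\sqrt{n\tau}$, this gives
\[
|\E N\mathbf 1_E(X_\tau)|\le\eps\,\Prob(X_\tau\in E)+n^ce^{-\ell/2}.
\]
Taking $E=\{\pm\E[N\mid X_\tau]>2\eps\}$ shows that these events have probability at most $n^ce^{-\ell/2}$. Thus
\[
\|\E[N\mid X_\tau]\|_{L^p}\le2\eps+n^ce^{-\ell/(4p)}\le3\eps,
\]
which proves the proposition.
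\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
Lemma \ref{lem:flow} and Proposition \ref{prop:score} give
\[
\max_k\|W_k-\bar\Sigma_k^{1/2}\zeta_k\|_{L^p}\le\eps:=(M\log n)^cn^{-1/2}.
\]
By \eqref{exact}, (F1) and the temperedness of $D^2\bar\phi_j$, the pair $(\bar\Sigma,\bar B)$ satisfies the hypotheses of Proposition \ref{prop:stab}(a) with error $M^c\eps$. So $\|\bar\Sigma_k^{1/2}-\Sigma_k^{1/2}\|+\|\bar B_k-B_k\|\le M^c\eps$. Put $Y_k=\Theta_k^{B_k}(\Sigma_k^{1/2}\zeta_k)$. Then \eqref{theta} yields $\|Z_k-Y_k\|_{L^p}\le(Mp)^c\eps$. Taking the maximum over $k$ costs a factor $n^{1/p}\le e$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Assume (A2)$_3$ and let $m=|S|$. Both expectations in the theorem are bounded by $M^c$, so we may assume $m\le\sqrt n$.

\begin{lemma}\label{lem:set}
Let $|P|\le m$ and $h=\sum_{l\in P}(A_{lj})_{j\notin P}\otimes f_l$. Then
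\[
f_{P^c}-f^P=\cO(\sqrt m),\qquad f_{P^c}-f^P-J^Ph=\cO(m/\sqrt n).
\]
\end{lemma}

\begin{proof}
The array $Z_{P^c}$ solves the equation of $Z^P$ with $h$ added, and $h=\cO(\sqrt m)$. By \eqref{stab}, $\Delta=Z_{P^c}-Z^P=\cO(\sqrt m)$. This gives the first claim.

Let $\bar B^P,W^P$ be defined from $A^P$. Subtracting the two versions of \eqref{Bbar} and using \eqref{D} and Cauchy--Schwarz,
\[
\max_{j\notin P}\|\bar B_j-\bar B_j^P\|_\op\le\frac mn+\frac{M^c}n\,\E\sum_{i\notin P}(1+\|Z_i\|+\|Z_i^P\|)^c\|\Delta_i\|\le M^c\sqrt{m/n}.
\]
By Proposition \ref{prop:loo}(ii), $W_j-W_j^P$ is, up to $\cO(n^{-1/2})$, a linear form in row $j$ of $A$. Its coefficients depend only on $A^j$, and have norm $\cO(\sqrt m)$ by the first claim for $A^j$. Thus \eqref{forms} and \eqref{theta} give $\Delta_j=\cO(\sqrt{m/n})$.

The first order Taylor remainders $r^F,r^G$ of $F,G$ at $Z^P$ therefore have rows $\cO(m/n)$ and norm $\cO(m/\sqrt n)$. The second claim follows from $\Delta=R^P(h+A^Pr^F+r^G)$.
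\end{proof}

After rescaling, $\Psi(z_S)=\Phi(W_S)$, where $\Phi$ is $\Psi$ composed with the maps $\bar\Theta_k$. Each partial derivative of $\Phi$ of order at most three is $\cO(1)$ at any random point whose rows are $\cO(1)$.

Below, $i,k,l$ range over $S$ and $j,j'$ over $S^c$. Put $a_k=(A_{kj})_{j\notin S}$ and
\begin{gather*}
w_k=a_k\cdot f^S,\qquad x_k=\bar\phi_k(w_k),\qquad\alpha_{lj}=\sum_{j'}J^S_{jj'}A_{lj'},\qquad\alpha^*_{lj}=\sum_{j'}A_{lj'}J^S_{j'j},\\
Q_{kl}=A_{kl}I+\sum_jA_{kj}\alpha_{lj}\quad(k\ne l),\qquad e_k=\sum_{l\ne k}Q_{kl}x_l.
\end{gather*}
By \eqref{forms}, $w_k$ and $x_k$ are $\cO(1)$, while $\alpha_{lj}$, $\alpha^*_{lj}$ and $Q_{kl}$ are $\cO(n^{-1/2})$. So $e_k=\cO(1)$.

\medskip\noindent(\textbf{Step 1}). We show that $W_k=w_k+e_k+\cO(n^{-1/2})$, which implies
\[
|\E\Phi(W_S)-\E\Phi(w+e)|\le M^cmn^{-1/2}.
\]
Apply Lemma \ref{lem:set} to $A^k$ with $P=S\setminus\{k\}$. Its first claim, with Proposition \ref{prop:loo}(ii) and \eqref{forms}, gives $W_k-w_k=\cO(\sqrt{m/n})$ for every $k\in S$. By Proposition \ref{prop:loo}(i), it follows that $f_l^k-x_l=\cO(\sqrt{m/n})$ for $l\ne k$.

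Let $\tilde f$ be the array equal to $x_l$ in rows $l\in S\setminus\{k\}$, and to $f^S+J^S\sum_{l\ne k}a_l\otimes x_l$ on $S^c$. The second claim of the lemma now gives $f^k-\tilde f=\cO(m/\sqrt n)=\cO(1)$. Both arrays are independent of row $k$ of $A$, and the product of that row with $\tilde f$ is $w_k+e_k$. The assertion follows from \eqref{forms}.

\medskip\noindent(\textbf{Step 2}). Let $U=w+\theta e$ with $\theta\in[0,1]$. We show that for $k\ne l$,
\begin{equation}\label{pair}
|\E\langle\nabla_k\Phi(U),Q_{kl}x_l\rangle|\le M^c/n.
\end{equation}
Summing over $k,l$ and integrating over $\theta$ then gives $|\E\Phi(w+e)-\E\Phi(w)|\le M^cm^2/n\le M^cmn^{-1/2}$.

The bounds stated before Step 1 remain true if one entry in a row of $S$ is multiplied by $u\in[0,1]$. The entry $A_{kl}$ affects only $U_k$ and $U_l$, with derivatives $\cO(1)$. As it is centered, a first order expansion bounds the contribution of $A_{kl}I$ to \eqref{pair} by $M^c/n$.

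The rest is $\sum_j\E A_{kj}g_j$, where $g_j=\langle\nabla_k\Phi(U),\alpha_{lj}x_l\rangle$. For a centered variable $a$ of variance $v$, Taylor's formula gives
\begin{equation}\label{ibp}
\E ag(a)=v\,\E g'(a)+\int_0^1\E\big[\big((1-u)a^3-va\big)g''(ua)\big]du.
\end{equation}
Write $\partial_j=\partial/\partial A_{kj}$. The factor $\alpha_{lj}x_l$ does not depend on $A_{kj}$, and for $i\ne k$,
\[
\partial_jU_k=f_j^S+\theta\sum_{i\ne k}\alpha_{ij}x_i,\qquad\partial_jU_i=\theta\alpha^*_{ij}x_k+\theta Q_{ik}D\bar\phi_k(w_k)f_j^S.
\]
Since $m\le\sqrt n$, we get $\sum_i(\|\partial_jU_i\|+\|\partial_j^2U_i\|)=\cO(1)$. Thus $\partial_j^2g_j=\cO(n^{-1/2})$, and the remainders in \eqref{ibp} sum to at most $M^c/n$.

The main term is $\sum_i\E\langle\nabla^2_{ki}\Phi(U),\sum_jv_{kj}(\alpha_{lj}x_l)(\partial_jU_i)^\top\rangle$. To bound it, we use the following estimates for tensor products:
\[
\sum_jv_{kj}\,\alpha_{lj}\otimes f_j^S=\cO(n^{-1}),\qquad
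\sum_jv_{kj}\,\alpha_{lj}\otimes\alpha_{ij}=\cO\big(n^{-1}\mathbf 1_{i=l}+n^{-3/2}\big).
\]
The second also holds with $\alpha^*_{ij}$ in place of $\alpha_{ij}$. The case $i=l$ is the triangle inequality. In the other cases the sums are linear forms in $a_l$, with independent coefficients of norm $\cO(n^{-1/2})$ and $\cO(n^{-1})$ respectively. Inserting the formulas for $\partial_jU_i$ bounds the main term by $M^c(n^{-1}+mn^{-3/2})$. This proves \eqref{pair}.

\medskip\noindent(\textbf{Step 3}). Given $A^S$, the $w_k$ are independent with covariances $\hat\Sigma_k^S$. By Lemma \ref{lem:set} with $P=S$,
\[
\hat\Sigma_k-\hat\Sigma_k^S=\sum_l\sum_jv_{kj}\big[(\alpha_{lj}f_l)(f_j^S)^\top+f_j^S(\alpha_{lj}f_l)^\top\big]+\cO(m/n).
\]
The sum is $\cO(m/n)$ by the first tensor estimate. So Proposition \ref{prop:loo}(iv) gives $\hat\Sigma_k^S=\bar\Sigma_k+\cO(n^{-1/2})$.

Next, Proposition \ref{prop:loo}(ii), (iv) and Lemma \ref{lem:clt} give $|\E\psi(W_k)-\E\psi(\bar\Sigma_k^{1/2}\zeta)|\le M^cn^{-1/2}$ for every $k\in[n]$, whenever $\psi$ has tempered first and second derivatives. Apply this to the entries of $\bar\phi_k^{\otimes2}$ and $D\bar\phi_k$ in \eqref{exact}. Proposition \ref{prop:stab}(b) then yields
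\[
\max_k\big(\|\bar\Sigma_k-\Sigma_k\|+\|\bar B_k-B_k\|\big)\le M^cn^{-1/2}.
\]
Now replace the $w_k$ by independent vectors $\Sigma_k^{1/2}\zeta_k$ one at a time, using Lemma \ref{lem:clt} conditionally on $A^S$ and the other rows. Then replace each $\bar\Theta_k$ by $\Theta_k^{B_k}$, using \eqref{theta}. Each of these $2m$ replacements costs at most $M^cn^{-1/2}$, and the result is $\E\Psi(\mathsf Y_S)$. \qed

\section{Proofs of the estimates in Section \ref{sec:key}}\label{sec:keyproof}

\subsection{Proof of Proposition \ref{prop:loo}}
\noindent(\textbf{Step 1}: the iterates). Taking $X=0$ in \eqref{stab} for $A^k$ gives $f^k=\cO(\sqrt n)$, so $a\cdot f^k=\cO(1)$. Next take $X_k=0$ and $X_{-k}=Z^k$ in \eqref{stab} for $A$. The residual is $a\cdot f^k+A_{kk}F_k(0)+G_k(0)$ in row $k$, and $a\otimes F_k(0)$ elsewhere. Thus $Z_k=\cO(1)$, and likewise $f_k$ and $W_k=Z_k-\bar B_kf_k-G_k(Z_k)$.

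The array $Z_{-k}$ solves $X=A^kF(X)+G(X)+a\otimes f_k$. By \eqref{forms}, each block of $R^k(a\otimes I)$ is $\cO(n^{-1/2})$. Hence so is each row of $u=R^k(a\otimes f_k)$. The Taylor remainders $r^F,r^G$ at $Z^k$ with increment $u$ then have rows $\cO(1/n)$ and norm $\cO(n^{-1/2})$. The residual of $Z^k+u$ in the equation for $Z_{-k}$ is $A^kr^F+r^G$. By \eqref{stab},
\begin{equation}\label{lin}
\|Z_{-k}-Z^k-u\|+\|f_{-k}-f^k-J^k(a\otimes f_k)\|=\cO(n^{-1/2}).
\end{equation}
This proves (i). Since $W_{-k}=(A^k-\bar B)f_{-k}+a\otimes f_k$, it also proves (iii), with $W^\circ=(A^k-\bar B)f^k$ and $L=I+(A^k-\bar B)J^k$.

\medskip\noindent(\textbf{Step 2}: the response). Let $\hat B_k=\sum_jv_{kj}J_{jj}$. We claim that
\begin{equation}\label{schur}
\begin{gathered}
R_{jk}=\cO(n^{-1/2})\ \ (j\ne k),\qquad a^\top J^ka=\hat B_k+\cO(n^{-1/2}),\\
R_{kk}=I+\hat B_kJ_{kk}+DG_k(Z_k)R_{kk}+\cO(n^{-1/2}).
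\end{gathered}
\end{equation}
Define $R',J'$ like $R^k,J^k$, but with derivatives evaluated at $Z_{-k}$ instead of $Z^k$. The blocks of the identity $R=I+AJ+DG(Z)R$ give
\[
R_{-k,\cdot}=R'(I_{-k,\cdot}+a\otimes J_{k,\cdot}),\qquad R_{kk}=I+(a^\top J'a+A_{kk}I)J_{kk}+DG_k(Z_k)R_{kk}.
\]
Also $R'-R^k=R'(A^k\Delta^F+\Delta^G)R^k$, where $\Delta^F=DF(Z_{-k})-DF(Z^k)$ and $\Delta^G$ is defined likewise. By (i), these two maps are block diagonal with blocks $\cO(n^{-1/2})$. Therefore
\[
\|(R'-R^k)(a\otimes I)\|=\cO(n^{-1/2}),\qquad\|R'-R^k\|+\|R_{-k,-k}-R'\|=\cO(1),
\]
and the same bounds hold for $J$. By Cauchy--Schwarz, the second bound gives $\hat B_k=\sum_{j\ne k}v_{kj}J^k_{jj}+\cO(n^{-1/2})$. The first bound and \eqref{forms} now give \eqref{schur}.

\medskip\noindent(\textbf{Step 3}: concentration). We claim that $\varphi(Z)-\E\varphi(Z)=\cO(1)$ in two cases:
\begin{enumerate}
\item[(1)] $\varphi$ is $1$-Lipschitz on arrays;
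\item[(2)] $\varphi(Z)=\sqrt n\sum_jv_{kj}\psi_j(Z_j)$, where each $\psi_j$ is $C^1$ with tempered gradient.
\end{enumerate}
In case (1), by truncation and (F3), we may assume that $\|\nabla\varphi\|\le1$ and that $\nabla\varphi$ is $C$-Lipschitz. In case (2), convolve each $\psi_j$ with $\mathcal N(0,I/n)$. This changes $\varphi(Z)$ by $\cO(1)$. It makes the Hessian of $\varphi$ block diagonal with tempered blocks, and $\nabla\varphi(Z)=\cO(1)$.

Resample the entry $e=\{i,j\}$. This changes $A$ by $\delta_eE$, where $E$ is a symmetric zero-one matrix and $\delta_e=\cO(n^{-1/2})$. Call the new solution $Z^{(e)}$. By \eqref{schur}, the array $u=\delta_eREf$ has rows $\cO(n^{-1/2})$ at $i,j$ and $\cO(1/n)$ elsewhere.

Let $r^F,r^G$ be the Taylor remainders at $Z$ with increment $u$. The residual of $Z+u$ in the new equation is $Ar^F+r^G+\delta_eE(F(Z+u)-f)$, which has norm $\cO(1/n)$. By \eqref{stab}, $\|Z^{(e)}-Z-u\|=\cO(1/n)$. In both cases, Taylor's formula gives
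\[
\varphi(Z^{(e)})-\varphi(Z)=\delta_e\langle H,Ef\rangle+\cO(1/n),\qquad H=R^\top\nabla\varphi(Z)=\cO(1).
\]
Moreover,
\[
\sum_e\delta_e^2\langle H,Ef\rangle^2\le2\|H\|^2\Big(\max_in\sum_j\delta_{\{i,j\}}^4\Big)^{1/2}\Big(\frac1n\sum_j\|f_j\|^4\Big)^{1/2}=\cO(1).
\]
Here each $n\sum_j\delta_{\{i,j\}}^4$ has bounded mean and fluctuation $\cO(n^{-1/2})$, so their maximum is $\cO(1)$. There are at most $n^2$ entries, and (F2) proves the claim.

\medskip\noindent(\textbf{Step 4}: conclusion). By (F1), the entries of $\sqrt n\,\hat\Sigma_k^{1/2}$ are $1$-Lipschitz functions of $Z$. So $\hat\Sigma_k^{1/2}-\E\hat\Sigma_k^{1/2}=\cO(n^{-1/2})$. Applying (F1) to $\hat\Sigma_k^{1/2}\zeta$ and $(\E\hat\Sigma_k^{1/2})\zeta$ lets us replace $\E\hat\Sigma_k^{1/2}$ by $\bar\Sigma_k^{1/2}$. By (F1) and (i), also $(\hat\Sigma_k^k)^{1/2}-\hat\Sigma_k^{1/2}=\cO(n^{-1/2})$. This proves (iv).

Write $\cD_j=\cD_j(\bar B_j,Z_j)$. The last identity in \eqref{schur} gives
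\[
J_{jj}=\cD_j+\cD_j(\hat B_j-\bar B_j)J_{jj}+\cO(n^{-1/2}).
\]
By \eqref{Bbar} and Step 3, $\sum_jv_{kj}\cD_j=\bar B_k+\cO(n^{-1/2})$. Since $\mathbf 1(\Gamma>2)=\cO(n^{-1/2})$, we obtain
\[
\|\hat B_k-\bar B_k\|_\op\le4\kappa^2\sum_jv_{kj}\|\hat B_j-\bar B_j\|_\op+\cO(n^{-1/2}).
\]
Take $L^p$ norms and then the maximum over $k$. This shows that $\hat B_k=\bar B_k+\cO(n^{-1/2})$. Finally, \eqref{lin} gives $(Af)_k=a\cdot f^k+(a^\top J^ka)f_k+\cO(n^{-1/2})$, and (ii) follows from \eqref{schur}. \qed

\subsection{Proof of Proposition \ref{prop:stab}}
(a) Define $Y_j'$ from $(\Sigma',B')$ with the same $\zeta_j$ as $Y_j$. Put $\beta_j=\E\cD_j(B_j,Y_j)$, $\beta_j'=\E\cD_j(B_j',Y_j')$ and
\[
x_j=\|(\Sigma_j')^{1/2}-\Sigma_j^{1/2}\|,\qquad y_j=\|(B_j'-B_j)F_j(Y_j)\|_{L^2},\qquad e_j=\|Y_j'-Y_j\|_{L^2}.
\]
Write $\langle x\rangle=(n^{-1}\sum_jx_j^2)^{1/2}$. By \eqref{theta} and (F1),
\[
e_j\le2x_j+2y_j,\qquad x_k\le\eps+2\kappa\langle e\rangle.
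\]
Gaussian integration by parts gives $\beta_j\Sigma_j^{1/2}=\E F_j(Y_j)\zeta_j^\top$, and likewise with primes. By Bessel's inequality, $\|(\beta_j'-\beta_j)\Sigma_j^{1/2}\|\le\kappa e_j+2\kappa x_j$.

Now $B_k'-B_k$ is within $\eps$ of $\sum_jv_{kj}(\beta_j'-\beta_j)$. By the symmetry of $v$, we have $\sum_kv_{kj}\E F_k(Y_k)^{\otimes2}=\Sigma_j$. So Jensen's inequality gives
\[
\sum_k\E\Big\|\sum_jv_{kj}(\beta_j'-\beta_j)F_k(Y_k)\Big\|^2\le\sum_j\|(\beta_j'-\beta_j)\Sigma_j^{1/2}\|^2.
\]
Hence $\langle y\rangle\le M^c\eps+\kappa\langle e\rangle+2\kappa\langle x\rangle$. As $\kappa=1/100$, these inequalities imply $\langle e\rangle+\max_kx_k\le M^c\eps$.

Finally, \eqref{D} gives $\|\beta_j'-\beta_j\|_\op\le4\kappa^2\|B_j'-B_j\|_\op+M^ce_j$. Summing against $v_{kj}$ and taking the maximum over $k$ bounds $\|B_k'-B_k\|$ by $M^c\eps$.

(b) We may assume $\eps\le1$. Let $\mathcal T=\mathcal S(\cdot,B')$ and $\mathsf d(\Omega,\Omega')=\max_k\|\Omega_k^{1/2}-(\Omega_k')^{1/2}\|$. By (F1), $\mathcal T$ contracts $\mathsf d$ by a factor $3\kappa$. Its iterates below therefore have traces at most $M^c$, and converge to a fixed point $\Sigma''$.

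Let $\Omega,\Pi$ be positive semidefinite families with traces at most $M^c$, and put $|\Pi|=\max_k\tr\Pi_k$. Take independent $U_j\sim\mathcal N(0,\Omega_j)$ and $N_j\sim\mathcal N(0,\Pi_j)$. Split $\phi_j^{B_j'}(U_j+N_j)$ into its conditional mean given $U_j$ and the remainder. The two parts are orthogonal. So $\mathcal T(\Omega+\Pi)=\Omega^++\Pi^+$ with positive semidefinite summands, and
\[
\mathsf d(\Omega^+,\mathcal T\Omega)\le M^c|\Pi|,\qquad|\Pi^+|\le4\kappa^2|\Pi|.
\]
The first bound uses (F1) and a second order Taylor expansion in $N_j$. The second uses the Lipschitz constant $2\kappa$. Iterating this decomposition, and using the contraction, gives
\[
\max_k\|\mathcal T^q(\Omega+\Pi)_k-(\mathcal T^q\Omega)_k\|\le M^c2^{-q}|\Pi|\qquad\text{for all }q\ge0.
\]
Apply this with $\Omega+\Pi=\Sigma'+\eps I$, once for $\Omega=\Sigma'$ and once for $\Omega=\mathcal T\Sigma'$. In both cases $\Pi\succeq0$ and $|\Pi|\le2t\eps$. Thus $\mathcal T^{q+1}\Sigma'$ and $\mathcal T^q\Sigma'$ differ by at most $M^c2^{-q}\eps$, and $\|\Sigma_k''-\Sigma_k'\|\le M^c\eps$.

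Under (A2)$_3$, the entries of $D\phi_j^{B_j'}$ have tempered Hessians. So \eqref{GI} gives $\|B_k'-\mathcal B_k(\Sigma'',B')\|\le M^c\eps$. Part (a), applied to $(\Sigma'',B')$, completes the proof. \qed

\section{Remaining proofs for Section \ref{sec:sym}}\label{sec:rest}

\subsection{Proof of Corollary \ref{cor:lip}}
Convolve all nonlinearities with $\mathcal N(0,\sigma^2I)$, where $\sigma\le1$. They move by at most $\Lambda\sigma\sqrt t$, and then satisfy (A2)$_2$ with $\mathfrak p=1$ and $\Lambda_*=2t\Lambda/\sigma$. By \eqref{stab}, which needs no smoothness, the iterates move by $\cO(\sigma\sqrt n)$. Theorem \ref{thm:strong} therefore bounds the quantity in the corollary by $M^C\sigma+(M\sigma^{-1}\log n)^Cn^{-1/2}$. Take $\sigma=n^{-1/(4C)}$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
We use the original normalization. Nonlinearities that are not specified are zero.

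(a) Let $X$ equal $2$ with probability $1/5$ and $-1/2$ otherwise. Then $\E X=0$, $\E X^2=1$ and $\E X^3=3/2$. If exactly one of $k,j$ lies in $S$, let $\sqrt nA_{kj}$ have the law of $X$ and let $\sqrt n\tilde A_{kj}$ be a uniform sign. All other entries vanish.

Fix $\chi\in C_c^\infty(\R)$ with $\chi(x)=x^2$ on $[-2,2]$. Take $\mathsf F_{1,k}=\mathbf 1_{k\in S}$, $\mathsf F_2=\chi(z^{(1)})$, and $\mathsf G_s=\Lambda z^{(s-1)}$ for $s\ge3$. Let $m=|S|\le\sqrt n$. The variables $z_j^{(1)}$, $j\notin S$, are independent and lie in $[-2,2]$. Hence
\[
T:=\sum_{k\in S}z_k^{(2)}=\sum_{j\notin S}(z_j^{(1)})^3,\qquad\Psi(z_S)=\sin(\Lambda^{t-2}T).
\]
Under $\tilde A$, $T$ is symmetric and $\E\Psi(z_S)=0$. Under $A$, we have $\E T=\frac32(1-m/n)mn^{-1/2}$ and $\mathrm{Var}(T)\le Cm^3/n^2=o((\E T)^2)$. The claim follows because the sine is $1$-Lipschitz and $\sin x\ge x/2$ on $[0,3/2]$.

(b) Let the entries of $\sqrt nA$ be uniform signs and those of $\sqrt n\tilde A$ be standard Gaussian. Take $\mathsf F_1=\pi\mathbf 1$ and $\mathsf G_2=\cos z^{(1)}$. For $s\ge3$ take $\mathsf G_s=2\chi(z^{(s-1)})-1$. Then $z_k^{(t)}=\cos(2^{t-2}\pi\sum_jA_{kj})$. For $A$ the sum lies in $2^{1-q}\mathbb Z$, so $z_k^{(t)}=1$ when $t\ge q+2$. For $\tilde A$ the expectation is at most $e^{-\pi^2/2}<0.01$.

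(c) Repeat (a) with $S=\{1\}$ and $t=2$. This time let $\chi$ be compactly supported, smooth away from $0$, and equal to $|x|^{1+\beta}$ on $[-2,2]$. Then $T=\sum_{j\ne1}A_{1j}|A_{1j}|^{1+\beta}$. Its mean under $A$ is $(1-1/n)n^{-\beta/2}(2^{2+\beta}-2^{-\beta})/5$, and its variance is at most $Cn^{-1-\beta}$. We conclude as in (a).

(d) Let $\sqrt nA_{ij}$ equal $\pm\sqrt{\log n}$ with probability $1/(2n)$ each, and $0$ otherwise. Then $\E e^{nA_{ij}^2}\le2$. With $\sigma=\sqrt{\log n/n}$ we have $z_1^{(1)}\in\sigma\mathbb Z$, while $\mathsf Y_1^{(1)}\sim\mathcal N(0,\sigma^2)$. The expected distance of the latter from $\sigma\mathbb Z$ is a constant multiple of $\sigma$. \qed

\appendix
\section{Auxiliary results}

We use the following known results.
\begin{enumerate}
\item[(F1)] (Araki--Yamagami \cite{AY}). For square integrable $\R^t$-valued functions $U,U'$ on any measure space, $\|(\int U^{\otimes2})^{1/2}-(\int(U')^{\otimes2})^{1/2}\|^2\le2\int\|U-U'\|^2$.
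\item[(F2)] (\cite[Theorem 2]{BBLM}). Let $X$ be a real function of independent variables, and let $X^{(e)}$ be its value after resampling variable $e$. For $p\ge2$, $\|X-\E X\|_{L^p}\le C\sqrt p\,\|(\sum_e(X-X^{(e)})^2)^{1/2}\|_{L^p}$.
\item[(F3)] (Lasry--Lions \cite{LL}). A bounded $1$-Lipschitz function on a Hilbert space is within uniform distance $C$ of a $1$-Lipschitz function with $C$-Lipschitz gradient.
\item[(F4)] (Zaitsev \cite[Theorem 1.1]{Zai}, with Strassen's theorem). Let $w$ be a sum of independent centered vectors in $\R^t$, each of norm at most $\beta$. For each $u>0$, $w$ can be coupled to a centered Gaussian vector $g$ with the same covariance so that $\Prob(\|w-g\|>Ct^{5/2}\beta u)\le Ct^{5/2}e^{-u}$.
\item[(F5)] (\cite[Proposition 8.1.8]{AGS}). Let a weakly continuous family of probability measures $\mu_\tau$ solve the continuity equation on a compact interval, with a smooth velocity $u_\tau$ such that $\iint\|u_\tau\|\,d\mu_\tau\,d\tau<\infty$. Then the flow of $u_\tau$ exists for almost every initial point, and carries the initial law to $\mu_\tau$.
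\item[(F6)] (\cite[Section 5.1]{Led}). If a density $\pi$ satisfies $-\nabla^2\log\pi\succeq I/2$ and $\varphi$ is $L$-Lipschitz, then $\E_\pi e^{u(\varphi-\E_\pi\varphi)}\le e^{u^2L^2}$ for all real $u$.
\end{enumerate}

If $\psi\in C^2(\R^t)$ has a tempered Hessian, then differentiating along the segment between two covariances gives
\begin{equation}\label{GI}
|\E\psi(\Omega^{1/2}\zeta)-\E\psi((\Omega')^{1/2}\zeta)|\le M^c(1+\|\Omega\|+\|\Omega'\|)^c\|\Omega-\Omega'\|.
\end{equation}
The next lemma is a standard Stein-type estimate, arranged to allow singular covariances.

\begin{lemma}\label{lem:clt}
Let $a$ be part of a row of a matrix satisfying \eqref{norm}. Let $f$ be a deterministic array, and let $w=a\cdot f$ have covariance $\Omega$. If $\psi\in C^2(\R^t)$ has a tempered Hessian, then for all $\Omega'\succeq0$,
\[
|\E\psi(w)-\E\psi((\Omega')^{1/2}\zeta)|\le M^c\Big(1+\|\Omega'\|+\frac1n\sum_j\|f_j\|^4\Big)^c\big(n^{-1/2}+\|\Omega-\Omega'\|\big).
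\]
\end{lemma}

\begin{proof}
By \eqref{GI} we may take $\Omega'=\Omega$. Restricting to its range, we may assume that $\Omega$ is invertible. Put $\psi_\theta(x)=\E\psi(\sqrt{1-\theta}\,x+\sqrt\theta\,\Omega^{1/2}\zeta)$, $X_j=a_jf_j$ and $w^j=w-X_j$. Let $X_j'$ be an independent copy of $X_j$, and let $U$ be independent and uniform on $[0,1]$. Then
\begin{align*}
2(1-\theta)\frac d{d\theta}\E\psi_\theta(w)&=\E\big[\langle\Omega,\nabla^2\psi_\theta(w)\rangle-\langle w,\nabla\psi_\theta(w)\rangle\big]\\
&=\sum_j\E X_j^\top\big[\nabla^2\psi_\theta(w^j+X_j')-\nabla^2\psi_\theta(w^j+UX_j)\big]X_j.
\end{align*}
By Gaussian integration by parts, the derivative of $\nabla^2\psi_\theta$ at $x$ in direction $h$ has norm at most
\[
M^c(1-\theta)^{3/2}\theta^{-1/2}(1+\|x\|+\|\Omega\|)^c\|\Omega^{-1/2}h\|.
\]
We have $\sum_j\E\|\Omega^{-1/2}(X_j'-UX_j)\|^2\le2t$ and $\sum_j\|X_j\|_{L^8}^4\le Cn^{-2}\sum_j\|f_j\|^4$. Fixed moments of $w^j$ and $X_j$ are bounded by powers of $C(1+n^{-1}\|f\|^2)$. The claim follows from Cauchy--Schwarz and integration over $\theta$.
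\end{proof}

\end{document}
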